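\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Exact smoothness for degenerate elliptic equations]{Necessary and sufficient conditions for the smoothness of solutions to degenerate elliptic Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
We give a necessary and sufficient condition for the probabilistic solution of the Dirichlet problem for a linear degenerate elliptic equation to inherit the H\"older smoothness, of any given order, of its data. The condition consists of a moment bound for the derivative of the diffusion in the directions missed by the Lie brackets, and of the negativity of an explicit moment Lyapunov exponent at each characteristic boundary point. It applies, in smooth domains with a barrier, to all operators with real analytic coefficients and, more generally, whenever the Lie algebra is integrable. When the boundary is non-characteristic, we obtain the exact condition for interior smoothness with boundary data no smoother than the solution. For H\"ormander operators, we obtain an algebraic condition equivalent to solvability in $C^\infty(\bar D)$.
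\end{abstract}

%%%%%%%%%%%%%%%%section 1
\section{Introduction and Background}

Let $D$ be a bounded domain in $\Rd$ with smooth boundary. The subject of this article is the Dirichlet problem
\begin{equation}\label{dp}
\left\{\begin{array}{rcll}
Lu-cu+f&=&0&\text{in }D\\
u&=&g&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $c\ge0$ and the operator $Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}$, $a=\frac12\sigma\sigma^*$, may degenerate. The coefficients $\sigma,b,c$ are infinitely differentiable in a neighborhood of $\bar D$. If $X_1,\dots,X_{d_1}$ are the columns of $\sigma$ and $X_0=b-\frac12\sum_k(X_k)_{(X_k)}$, then $L=\frac12\sum_kX_k^2+X_0$. The probabilistic solution of \eqref{dp} is
\begin{equation}\label{prob}
u(x)=E\Big[g(x_\tau)e^{-\phi_\tau}I_{\tau<\infty}+\int_0^\tau f(x_t)e^{-\phi_t}dt\Big],\qquad \phi_t=\int_0^tc(x_r)dr,
\end{equation}
where $\tau$ is the first exit time from $D$ of the solution $x_t=x_t(x)$ of
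\begin{equation}\label{sde}
dx_t=X_k(x_t)\circ dw^k_t+X_0(x_t)dt,\qquad x_0=x.
\end{equation}
Smooth data need not make $u$ smooth. We ask for which $L$, $c$, $D$ and $s>0$ the function $u$ has $s$ derivatives whenever the data do.

Two kinds of sufficient conditions are classical. The first is H\"ormander's bracket condition \cite{Ho}. The second requires $c$ to be large in comparison with the derivatives of $\sigma$ and $b$; see Kohn--Nirenberg \cite{KN}, Freidlin \cite{Fr} and Oleinik--Radkevich \cite{OR}. Krylov \cite{Kr88,Kr89,Kr04} weakened the second kind by introducing quasiderivatives, which are derivatives of $x_t(x)$ corrected by time changes, changes of measure and rotations of the noise. Our starting point is the article \cite{Zh} of Zhou. It proves by this method that $f,g\in C^{k-1,1}$ implies $u\in C^{k-1,1}_{loc}(D)$ for $k=1,2$, provided that the diffusion is non-degenerate along the normal to $\partial D$ and that a pointwise inequality between $\sigma$, $b$ and $c$ holds in $D$. Semilinear systems are treated in \cite{DTW}. Examples show that such conditions cannot simply be omitted, but none of them is necessary for an individual operator.

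The boundary is a second source of singularities. For hypoelliptic operators, smoothness near non-characteristic points is well understood; see \cite{De,BM} and the recent work \cite{St}. At characteristic points it may fail. This was shown in \cite{KN} for the heat equation, for which sharp results in planar domains are due to Dong \cite{Do}, and by Jerison \cite{Je} for the Heisenberg group.

Compared with these works, we obtain conditions that are both necessary and sufficient, for every order $s$. Let $\g(x)$ be the span at $x$ of $X_0,\dots,X_{d_1}$ and all their brackets, and let $\xi_t$ be the derivative of $x_t(x)$ in the direction $\xi$. We assume that there is a barrier $\psi$ and that the family $\g(x)$ is integrable. The latter is automatic for real analytic coefficients. In the non-characteristic setting of \cite{Zh}, data of order $s$ always give a solution of order $s$ inside $D$ if and only if
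\[
\sup_{x\in D,\,|\xi|\le1}E\int_0^\tau e^{-\phi_t}\dist\big(\xi_t,\g(x_t)\big)^sdt<\infty
\]
(Theorem \ref{t2}). Under H\"ormander's condition the integrand vanishes, and for large $c$ it decays exponentially in the mean, so both classical conditions are special cases. Our main result, Theorem \ref{t1}, allows an arbitrary characteristic set and concerns smoothness up to the boundary. A weighted form of the same bound is then supplemented by one inequality at each characteristic point. The admissible orders form an open interval $(0,s^*)$, and smoothness is lost at the order $s^*$ itself. For H\"ormander operators with $c>0$, we deduce that \eqref{dp} is solvable in $C^\infty(\bar D)$ for all smooth data if and only if, at each characteristic point, the matrix $(X_jX_k\psi)$ is symmetric and nonpositive, $X_0\psi\le0$, and the two are not both zero (Theorem \ref{t3}).

Sufficiency is proved with quasiderivatives that are allowed to anticipate. We shift the Wiener process, as Bismut \cite{Bi} does, and tolerate a small uncorrected remainder, as Hairer and Mattingly \cite{HM} do. This gives an inequality of the type used for transfer operators in \cite{Ru,GL}. Necessity is proved by concentrating the data near a piece of an orbit, which works even if the orbit is dense. The boundary is removed by Krylov's device \cite{Kr89} of passing to a closed surface in a space with four more dimensions. The characteristic points become fixed points of the diffusion on that surface, and their contribution is a moment Lyapunov exponent in the sense of \cite{Ar}.

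In Section 2 we define the transversal exponent and solve the problem on closed manifolds. In Section 3 we state and prove the results on \eqref{dp}.

We end this section with the notation. Repeated indices are summed, $u_{(\xi)}=u_{x^i}\xi^i$, and $\|\cdot\|$ is the operator norm of linear and multilinear maps. Given $s>0$, we always write
\[
s=n+\alpha,\qquad n\in\{0,1,2,\dots\},\quad 0<\alpha\le1,\qquad \cH^s:=C^{n,\alpha}.
\]
Thus $\cH^1=C^{0,1}$ and $\cH^2=C^{1,1}$. For a function $F$ on a Euclidean domain, $\|F\|_n$ is its $C^n$ norm, $[F]_s$ is the $\alpha$-H\"older seminorm of $D^nF$, and $|F|_s=\|F\|_n+[F]_s$. The letter $N$ stands for finite constants which may change from line to line.

%%%%%%%%%%%%%%%%section 2
\section{Definition and Properties of the Transversal Exponent}

In this section $M$ is a compact smooth submanifold of $\R^{d'}$ without boundary, $X_0,\dots,X_{d_1}$ are smooth vector fields on $M$, and $c>0$ is a smooth function. With $x_t$ solving \eqref{sde} on $M$, set
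\[
P_tf(x)=Ee^{-\phi_t}f(x_t),\qquad Rf=\int_0^\infty P_tf\,dt.
\]
Let $\Pi$ be the nearest point projection onto $M$. Fix a smooth function $0\le\vartheta\le1$, equal to $1$ near $M$, with compact support in the region where $\Pi$ is smooth and $\|D\Pi\|\le2$. By the norms and seminorms of a function $f$ on $M$ we mean those of its extension $\bar f=\vartheta\cdot f\circ\Pi$.

We use the following facts from \cite[Chapter 4]{Ku}. The solution has a version which is smooth in $x$, and in any finite-dimensional parameter on which the coefficients depend smoothly. The supremum of each derivative over a compact set has all moments. The derivative $J_t:T_xM\to T_{x_t}M$ of $x_t(x)$ is invertible, and for a smooth vector field $Y$ the process $\widetilde Y_t=J_t^{-1}Y(x_t)$ satisfies
\begin{equation}\label{bracket}
d\widetilde Y_t=\widetilde{[X_k,Y]}_t\circ dw^k_t+\widetilde{[X_0,Y]}_t\,dt.
\end{equation}

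\begin{definition}
Let $\g$ be the Lie algebra generated by $X_0,\dots,X_{d_1}$, and let $\g(x)=\{Y(x):Y\in\g\}$. The \textup{\textbf{orbit}} $\cO(x)$ is the set of points reached from $x$ by following finitely many integral curves of $\pm X_0,\dots,\pm X_{d_1}$.
\end{definition}

By the theorem of Sussmann \cite{Su} and Stefan \cite{Ste}, each orbit is a connected, second countable, injectively immersed submanifold to which the fields are tangent. Moreover, a smooth map whose values lie in an orbit is smooth as a map into that orbit. Hence $\g(x)\subset T_x\cO(x)$. Equality holds everywhere if the fields are real analytic \cite{Na}, or if $\dim\g(x)$ is constant.

\begin{definition}\label{defexp}
Let $V_t\subset T_xM$ be the span of the spaces $J_r^{-1}\g(x_r)$, $0\le r\le t$, and let
\[
\Theta_t=\max_{|\xi|\le1}\dist(J_t\xi,J_tV_t).
\]
For $s\ge0$, with the convention $0^0=1$, put
\[
\cE_t(s,x)=Ee^{-\phi_t}\Theta_t^s,\qquad \cE_t(s)=\sup_{x\in M}\cE_t(s,x),\qquad G_s(x)=\int_0^\infty\cE_t(s,x)dt.
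\]
The \textup{\textbf{transversal exponent}} is $\Lambda(s)=\lim_{t\to\infty}t^{-1}\log\cE_t(s)\in[-\infty,\infty)$.
\end{definition}

\begin{lemma}\label{basic}
The limit above exists, and the following hold.
\begin{enumerate}
\item There is $s^*\in(0,\infty]$ such that $\{s>0:\Lambda(s)<0\}=(0,s^*)$.
\item $s<s^*$ if and only if $G_s$ is bounded on $M$.
\item For any finite stopping time $\gamma$,
\[
G_s(x)\le E\int_0^\gamma\|J_t\|^sdt+E\|J_\gamma\|^sG_s(x_\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J_t\xi$ as the sum of an element of $J_tV_t$ and a vector $\xi'$ with $|\xi'|\le\Theta_t|\xi|$. Decompose the image of $\xi'$ at time $t+r$ in the same way. This gives $\Theta_{t+r}\le\Theta_t\Theta'_r$, where $\Theta'$ refers to the path restarted at time $t$. Since $\Theta_t\le\|J_t\|$, the strong Markov property yields (3). It also yields
\begin{equation}\label{submult}
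\cE_{t+r}(s,x)\le\cE_t(s,x)\cE_r(s).
\end{equation}
So $\cE_t(s)$ is submultiplicative and locally bounded in $t$, and the limit exists. By H\"older's inequality $\Lambda$ is convex. Also $\Lambda(0)<0$, and (1) follows.

If $\Lambda(s)<0$, then $G_s$ is bounded. Conversely, let $G_s\le N$. Integrating $\cE_T(s,x)\le\cE_t(s,x)\cE_{T-t}(s)$ over $t\in[T-1,T]$ shows that $\cE_T(s)$ is bounded in $T$. Integrating it over $[0,T]$ then shows that $T\cE_T(s)$ is bounded. Thus $\cE_T(s)<1$ for some $T$, and $\Lambda(s)<0$.
\end{proof}

The next lemma is a pathwise form of the qualitative argument behind the probabilistic proof of H\"ormander's theorem \cite{Bi}.

\begin{lemma}\label{span}
Fix $x$ and $t>0$, and let $W$ be the span of the vectors $(\widetilde X_k)_r$ with $k\ge1$ and $r\le t$. Almost surely, $V_t=\R X_0(x)+W$, the integrals $\int_0^t(\widetilde X_k)_r\circ dw^k_r$ belong to $W$, and $(\widetilde X_0)_r-X_0(x)\in W$ for $r\le t$.
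\end{lemma}

\begin{proof}
Call a field $Y$ good if, almost surely, $\widetilde Y_r\in W$ for all $r\le t$. The fields $X_1,\dots,X_{d_1}$ are good. Let $Y$ be good. Its Stratonovich integrals and its covariations with $w^k$ are limits in probability of linear combinations of the vectors $\widetilde Y_r$, so they lie in $W$. By \eqref{bracket} the covariation with $w^k$ is $\int_0^r\widetilde{[X_k,Y]}$, and hence $[X_k,Y]$ is good. Then \eqref{bracket} shows that $\int_0^r\widetilde{[X_0,Y]}\in W$, so $[X_0,Y]$ is good too. Therefore the ideal generated by $X_1,\dots,X_{d_1}$ consists of good fields. This ideal and $X_0$ span $\g$, and it remains to use \eqref{bracket} with $Y=X_0$.
\end{proof}

\begin{lemma}\label{orbit}
Let $\cO=\cO(x)$. Almost surely, $x_t\in\cO$ and $J_tT_x\cO=T_{x_t}\cO$ for all $t$. In particular, $\g(x_t)\subset J_tV_t\subset T_{x_t}\cO$.
\end{lemma}

\begin{proof}
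The argument is known; compare \cite{Bo}. Almost surely, $x_t$ solves \eqref{sde} as a rough differential equation \cite[Chapter 9]{FH}. Such equations obey the ordinary chain rule and have unique local solutions both forward and backward in time. Hence a solution passing through a point of a submanifold to which the fields are tangent stays on it for a short time in both directions. It follows that for every orbit $\cO'$ the set $\{t:x_t\in\cO'\}$ is open. These sets partition $[0,\infty)$, so $x_t$ is a continuous path in $\cO$. For $\xi\in T_x\cO$, the set $\{t:J_t\xi\in T_{x_t}\cO\}$ is therefore closed. It is open by the same argument applied to the pair $(x_t,J_t\xi)$.
\end{proof}

\begin{remark}
No first quasiderivative of the form considered in \cite[Theorem 2.1]{Zh} can be shorter than $\dist(J_t\xi,J_tV_t)$. Indeed, let $\xi'_t$ be the one with parameters $r_t,\pi_t,P_t$. Variation of constants gives
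\[
d(J_t^{-1}\xi'_t)=J_t^{-1}\Big[(r_t\sigma+\sigma P_t)dw_t+\big(2r_tX_0-\sigma\pi_t-\tfrac12P_t^{jk}[X_j,X_k]\big)dt\Big],
\]
so that $\xi'_t-J_t\xi\in J_tV_t$. Below we approach this lower bound by using corrections that are not adapted.
\end{remark}

\begin{theorem}\label{closed}
Let $s>0$.
\begin{enumerate}
\item If $s<s^*$, then $R$ is a bounded operator in $\cH^s(M)$.
\item Suppose that, for every $x\in M$,
\begin{equation}\label{nag}
\g(x_t)=T_{x_t}\cO(x)\quad\text{for almost all }(t,\omega).
\end{equation}
Let $\mathbb G$ be a compact group, possibly trivial, of orthogonal transformations of $\R^{d'}$ which map each orbit onto itself. If $Rf\in\cH^s(M)$ for every $\mathbb G$-invariant $f\in\cH^s(M)$, then $s<s^*$.
\end{enumerate}
\end{theorem}

Both parts rest on the following elementary estimate.

\begin{lemma}\label{comp}
Let $U$ be a ball of diameter at most $1$, and let $h:U\to\R$ and $\Psi:U\to\R^{d'}$ be smooth. Suppose that $h$ and the derivatives of $h$ and $\Psi$ of orders $1,\dots,n+1$ are bounded by $H\ge1$. Then, for $F\in\cH^s(\R^{d'})$, we have $\|h\,F\circ\Psi\|_n\le NH^{n+1}\|F\|_n$ and
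\[
[h\,F\circ\Psi]_s\le\sup_U|h|\,\sup_U\|D\Psi\|^s\,[F]_s+NH^{n+2}\|F\|_n,
\]
where $N$ depends only on $n$ and the dimensions.
\end{lemma}

\begin{proof}
The derivative $D^n(h\,F\circ\Psi)$ equals $h\,D^nF(\Psi)(D\Psi,\dots,D\Psi)$ plus terms containing derivatives of $F$ of order less than $n$. The latter terms are Lipschitz with constant $NH^{n+2}\|F\|_n$. The increments of $h$ and $D\Psi$ in the first term contribute the same amount. The increment of $D^nF(\Psi)$ between $x$ and $x'$ is at most $[F]_s(\sup\|D\Psi\|\,|x-x'|)^\alpha$.
\end{proof}

Pairs of points at distance at least $\delta$ contribute at most $2\delta^{-\alpha}\|F\|_n$ to $[F]_s$. So if the support of $F$ is covered by finitely many balls, then $[F]_s$ is bounded by the largest of the seminorms on these balls plus $N\|F\|_n$. Only the constant $N$ depends on the cover.

\begin{proof}[Proof of Theorem \ref{closed}(1)]
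Choose $T$ so that $\cE_t(s)\le2^{-s-4}$ for $t\ge T$, and let $Q=T^{-1}\int_T^{2T}P_t\,dt$. The main point is the inequality
\begin{equation}\label{LY}
[Qf]_s\le\tfrac14[f]_s+N\|f\|_n.
\end{equation}
It is enough to prove it with the seminorm on the left taken over a small ball around an arbitrary point $x_0\in\operatorname{supp}\vartheta$. Put $x=\Pi(x_0)$.

\emph{Step 1.} Let $e_1,e_2,\dots$ be an orthonormal basis of $L_2([0,1],\R^{d_1})$ consisting of smooth functions. For $\lambda\in[T,2T]$ and $z\in\R^l$, let $\mathbf x(x,\lambda,z)$ and $\boldsymbol\phi(x,\lambda,z)$ be the values at time $1$ of the solution, starting from $(x,0)$, of
\[
dx_t=\sqrt\lambda\,X_k(x_t)\circ\big(dw^k_t+z^ie_i^k(t)dt\big)+\lambda X_0(x_t)dt,\qquad d\phi_t=\lambda c(x_t)dt.
\]
Let $\mathsf T$ be uniformly distributed on $(T,2T)$ and independent of $w$. By Brownian scaling,
\[
Qf(x)=Ee^{-\boldsymbol\phi(x,\mathsf T,0)}f(\mathbf x(x,\mathsf T,0)).
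\]
Denote by $J$ and $E_l$ the derivatives of $\mathbf x$ in $x$ and in $(\lambda,z)$ at $(x,\mathsf T,0)$, and write $\boldsymbol\phi=\boldsymbol\phi(x,\mathsf T,0)$. Let $V$, $\Theta$ and $W$ be the objects of Definition \ref{defexp} and Lemma \ref{span} for the corresponding path on $[0,1]$. Then $Ee^{-\boldsymbol\phi}\Theta^s\le2^{-s-4}$. At $z=0$ we have
\[
\mathbf x_{z^i}=\sqrt\lambda\,J\int_0^1(\widetilde X_k)_te_i^k(t)dt,\qquad
\mathbf x_\lambda=J\int_0^1\Big(\frac{(\widetilde X_k)_t}{2\sqrt\lambda}\circ dw^k_t+(\widetilde X_0)_tdt\Big).
\]
The vectors $\mathbf x_{z^i}$, $i\ge1$, span $JW$, since the basis is complete. By Lemma \ref{span}, $\mathbf x_\lambda\in J(X_0(x)+W)$. Hence, almost surely, the range of $E_l$ equals $JV$ for all large $l$.

\emph{Step 2.} Let $E_l^+$ be the Moore--Penrose inverse of $E_l$. Define $B_l=-E_l^+J$ if the norm of this map is at most $l$, and $B_l=0$ otherwise. Then $\|J+E_lB_l\|\le\|J\|$. Once the range of $E_l$ has stabilized, $\|E_l^+\|$ does not increase with $l$. So, almost surely, $\|J+E_lB_l\|=\Theta$ for all large $l$. By dominated convergence we can fix $l$ such that $Ee^{-\boldsymbol\phi}\|J+E_lB_l\|^s<2^{-s-3}$.

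Put $Z^i=\int_0^1e_i^kdw^k$. The bounded random map $B_l$ can be approximated in every $L_p$, $p<\infty$, by smooth compactly supported functions of $\mathsf T$ and finitely many $Z^i$. We increase $l$ if necessary and pad with zeros. This gives a smooth compactly supported function $B$ on $(T,2T)\times\R^l$, whose values are linear maps $T_xM\to\R^{1+l}$, such that
\begin{equation}\label{goodB}
Ee^{-\boldsymbol\phi}\|J+E_lB(\mathsf T,Z)\|^s<2^{-s-3},\qquad Z=(Z^1,\dots,Z^l).
\end{equation}

\emph{Step 3.} Write $w=w^\perp+Z^i\int_0^\cdot e_i$, where $w^\perp$ is independent of $Z$. For each fixed initial point and each $(\lambda,z)$, the pair $(\mathbf x,\boldsymbol\phi)$ is almost surely obtained from the pair with parameters $(\lambda,0)$ by replacing $Z$ with $Z+z$. By Fubini's theorem and continuity in $(\lambda,z)$, it is almost surely, for all $(\lambda,z)$ at once, a function of $w^\perp$ and $(\lambda,Z+z)$ which is continuous in the latter argument.

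For small $v\in\R^{d'}$, let $\mathbf b=B(\cdot)D\Pi(x_0)v$, and let $\mathbf b'$ consist of the last $l$ components of $\mathbf b$. The identity plus $\mathbf b$ is a diffeomorphism of $(T,2T)\times\R^l$. Conditioning on $w^\perp$ and making this change of variables, we obtain
\[
\overline{Qf}(x_0+v)=E\,h(v)\bar f(\Psi(v)).
\]
Here, with $\mathbf b$ evaluated at $(\mathsf T,Z)$ and $\zeta(v)=(\Pi(x_0+v),(\mathsf T,0)+\mathbf b)$,
\[
\Psi(v)=\mathbf x(\zeta(v)),\qquad h(v)=\vartheta(x_0+v)\,e^{-\boldsymbol\phi(\zeta(v))}\det(I+D\mathbf b)\,e^{-(Z,\mathbf b')-|\mathbf b'|^2/2}.
\]
Since $B$ has compact support, the suprema of the derivatives of $h$ and $\Psi$ near $v=0$ have all moments. Moreover, $|h(0)|\le e^{-\boldsymbol\phi}$ and $D\Psi(0)=(J+E_lB)D\Pi(x_0)$. By \eqref{goodB}, $E|h(0)|\,\|D\Psi(0)\|^s<1/8$. So on a sufficiently small ball $E\sup|h|\sup\|D\Psi\|^s\le1/4$, and Lemma \ref{comp} gives \eqref{LY}.

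\emph{Step 4.} Lemma \ref{comp} also shows that the operators $P_t$, $t\le2T$, are uniformly bounded in $C^n$ and in $\cH^s$. By \eqref{LY} and the interpolation inequality $\|f\|_n\le\ve[f]_s+N_\ve\|f\|_0$, we get $|Qf|_s\le\frac12|f|_s+N\|f\|_0$. In addition, $\|Qf\|_0\le e^{-T\min c}\|f\|_0$. Iterating, we see that the norms of $Q^j$ in $\cH^s$ decay exponentially. Finally,
\[
Rf=\sum_{j\ge0}Q^jf_1,\qquad f_1=\frac1T\int_T^{2T}\int_0^tP_rf\,dr\,dt,\qquad |f_1|_s\le N|f|_s.\qedhere
\]
\end{proof}

For the converse we need functions concentrated near a piece of an orbit $\cO$. Let $K\subset\cO$ be compact in the topology of $\cO$, and let $S\supset K$ be open and relatively compact in $\cO$. Then $S$ is an embedded submanifold of $\R^{d'}$. In a small neighborhood of $K$ in $\R^{d'}$, the point $x'$ has a unique nearest point in $\bar S$. It lies in $S$, and we denote it by $x'-\mathbf r(x')$. The map $\mathbf r$ is smooth and vanishes exactly on $S$. There its derivative is the orthogonal projection onto the normal space, so we may assume that $\|D\mathbf r\|\le2$. Take a smooth $0\le\chi\le1$, compactly supported in this neighborhood and equal to $1$ on $K$. For a continuous compactly supported function $F$ on $[0,\infty)$, put
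\begin{equation}\label{test}
h_\ve=\chi\,F(|\mathbf r|/\ve).
\end{equation}
Considering separately the cases $x'\in S$ and $x'\notin S$, we find that, as $\ve\downarrow0$,
\begin{equation}\label{blow}
h_\ve\big(x'+\ve v+o(\ve)\big)\to(\chi I_S)(x')\,F\big(\dist(v,T_{x'}\cO)\big),
\end{equation}
where the limit is understood as $0$ if $x'\notin S$. The group $\mathbb G$ acts smoothly on $\cO$. Hence we may enlarge $K$ and choose $S$ and $\chi$ so that $h_\ve$ is invariant.

\begin{proof}[Proof of Theorem \ref{closed}(2)]
By the closed graph theorem, $|Rf|_s\le N|f|_s$ for all invariant $f$. We show that if $q$ is an even integer with $0\le q<\min(s,s^*)$, then
\begin{equation}\label{step}
p:=\min(s,q+2)<s^*.
\end{equation}
Starting from $q=0$, this proves the theorem in finitely many steps.

Fix $x\in M$ and a unit vector $\xi\in T_xM$. Let $\cO=\cO(x)$ and $\rho_t=\dist(J_t\xi,T_{x_t}\cO)$. By \eqref{nag} and Lemma \ref{orbit}, $\rho_t=\dist(J_t\xi,J_tV_t)$ for almost all $(t,\omega)$. In \eqref{test} take $F(r)=r^p\theta(r)$, where $\theta\ge0$ is smooth, compactly supported and equal to $1$ near $0$. Either $p=s$ or $p$ is an even integer, so $F(|\cdot|)\in\cH^s(\R^{d'})$. The functions $\ve^sF(|\cdot|/\ve)$ all have the same seminorm $[\,\cdot\,]_s$, and their $C^n$ norms tend to $0$. Therefore Lemma \ref{comp} gives
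\[
\varlimsup_{\ve\downarrow0}|\ve^sh_\ve|_s\le N,
\]
with $N$ independent of $x$, $K$, $S$ and $\chi$.

Consider $\Gamma_\ve(r)=\overline{Rh_\ve}(x+\ve r\xi)$ for $|r|\le1$. These functions are uniformly bounded, and $[\Gamma_\ve]_s\le[R(\ve^sh_\ve)]_s$. By \eqref{blow} and dominated convergence, they converge pointwise to
\[
\Gamma(r)=E\int_0^\infty e^{-\phi_t}(\chi I_S)(x_t)\,F(|r|\rho_t)dt.
\]
Thus $\Gamma$ is even and $|\Gamma|_s\le N$ on $[-1,1]$, with $N$ independent of $x$, $\xi$ and $K$.

Choose $q'$ with $q<q'<\min(p,s^*)$. Since $F(r)\le Nr^{q'}$, we have $\Gamma(r)\le N|r|^{q'}G_{q'}(x)=o(|r|^q)$. Hence the derivatives of $\Gamma$ of orders at most $q$ vanish at $0$. If $p>q+1$, the derivative of order $q+1$ exists, and it vanishes at $0$ because $\Gamma$ is even. In either case Taylor's formula gives $\Gamma(r)\le N|r|^p$, with a uniform constant. We divide by $|r|^p$, let $r\to0$ and apply Fatou's lemma to get
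\[
E\int_0^\infty e^{-\phi_t}I_K(x_t)\rho_t^p\,dt\le N.
\]
Now let $K$ exhaust $\cO$, use Lemma \ref{orbit}, and sum over an orthonormal basis of vectors $\xi$. The result is $G_p(x)\le N$, and \eqref{step} follows from Lemma \ref{basic}(2).
\end{proof}

\begin{remark}
In part (2) it is not enough to know that $Rf\in\cH^s$ for all $f\in C^\infty$. The reason is a small divisor effect of the kind found in \cite{GW}. Let $\mathsf A\in SL_3(\mathbb Z)$ have characteristic polynomial $t^3-5t^2+6t-1$. Its eigenvalues satisfy $\mu_1>\mu_2>1>\mu_3>0$; let $e$ be an eigenvector for $\mu_2$. On $M=\mathbb T^3\times\R/\{(x,\theta+1)\sim(\mathsf Ax,\theta)\}$ take $X_0=\partial_\theta$, $X_1=\mu_2^{-\theta}e$ and a constant $c$. Then $\Theta_t$ is comparable to $\mu_1^t$, so $s^*=c/\log\mu_1<\infty$.

On the other hand, let $0\le\theta\le1$, $t\ge1$, and let $j$ be the integer part of $\theta+t$. Then $P_t$ moves the Fourier mode $k\ne0$ to a frequency of size at most $N\mu_1^j|k|$, and damps it by a factor at most $\exp(-\mu_2^{2j}(k,e)^2/N)$. Liouville's inequality gives $|(k,e)|\ge|k|^{-2}/N$. So any power of the new frequency, multiplied by the damping factor, is bounded by a power of $|k|$, uniformly in $t$. Hence for smooth $f$ the function $Rf$ is smooth in $x$, and then also in $\theta$ by the equation.
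\end{remark}

%%%%%%%%%%%%%%%%section 3
\section{Application of the Transversal Exponent to the Dirichlet Problem}

We return to \eqref{dp}. Let $\psi$ be a smooth defining function, so that $\psi>0$ in $D$, and $\psi=0$ and $\psi_x\ne0$ on $\partial D$. From now on $Rf$ denotes the function \eqref{prob} with $g=0$, and $\xi_t=J_t\xi$. Orbits are taken in the neighborhood of $\bar D$ on which the coefficients are given.

\begin{assumption}\label{barrier} (barrier)
$L\psi-c\psi\le-1$ in $D$.
\end{assumption}

\begin{assumption}\label{integr} (integrability)
$\g(x)=T_x\cO(x)$ for all $x$. This holds, for instance, if the fields are real analytic, or satisfy H\"ormander's condition, or generate spaces $\g(x)$ of constant dimension.
\end{assumption}

We measure smoothness near the boundary in the metric that appears in the estimates of \cite{Zh}. For $x\in D$ put
\[
|\xi|_x^2=|\xi|^2+\frac{\psi_{(\xi)}^2(x)}{4\psi(x)},\qquad \|\xi\|_x=\min_{\eta\in\g(x)}|\xi-\eta|_x.
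\]
Let
\[
\hat M=\{(x,y)\in\bar D\times\R^4:|y|^2=\psi(x)\},\qquad \pr(x,y)=x.
\]
This is a compact smooth manifold without boundary. We identify functions on $\bar D$ with functions on $\hat M$ that are invariant under rotations of $y$, and denote by $\cH^s_\psi$ the space of those belonging to $\cH^s(\hat M)$. For example, $v\in\cH^1_\psi$ means that $|v_{(\xi)}|\le N|\xi|_x$. We have $\cH^s(\bar D)\subset\cH^s_\psi\subset\cH^s_{loc}(D)$. By Whitney's theorem on smooth even functions \cite{Wh}, $\bigcap_s\cH^s_\psi=C^\infty(\bar D)$.

The characteristic set is $\Sigma=\{z\in\partial D:X_k\psi(z)=0\text{ for all }k\ge1\}$. For $z\in\Sigma$, $\zeta\in T_z\partial D$ and $j,k\ge1$, put
\[
\ell_k(\zeta)=(X_k\psi)_{(\zeta)}(z),\qquad A_{jk}=X_jX_k\psi(z)=\ell_k(X_j(z)),\qquad\beta=X_0\psi(z).
\]
Let $w^{k\nu}$, $1\le k\le d_1$, $1\le\nu\le4$, be independent Wiener processes. Let $\Phi_t$ be the fundamental matrix of the following linear system in $T_z\partial D\times\R^4$:
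\begin{equation}\label{lin}
d\zeta_t=\eta^\nu_tX_k(z)\circ dw_t^{k\nu},\qquad d\eta^\nu_t=\tfrac12\ell_k(\zeta_t)\circ dw_t^{k\nu}+\tfrac12\beta\eta_t^\nu dt.
\end{equation}
The boundary exponent at $z$ is
\[
\Lambda_z(s)=L\psi(z)+\lim_{t\to\infty}t^{-1}\log E\|\Phi_t\|^s.
\]

The following three theorems are our main results.

\begin{theorem}\label{t1}
Suppose that Assumptions \ref{barrier} and \ref{integr} hold. There is $s^*\in(0,\infty]$ such that, for every $s>0$, the following are equivalent.
\begin{enumerate}
\item For $g=0$ and every $f\in\cH^s_\psi$, we have $u/\psi\in\cH^s_\psi$.
\item $\Lambda_z(s)<0$ for every $z\in\Sigma$, and there is a constant $N$ such that
\begin{equation}\label{crit}
E\int_0^\tau e^{-\phi_t}\|\xi_t\|_{x_t}^s\,dt\le N\psi(x)|\xi|_x^s\qquad\text{for all }x\in D,\ \xi\in\Rd.
\end{equation}
\item $s<s^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
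Suppose in addition that $\Sigma=\emptyset$. Then, for every $s>0$, the following are equivalent.
\begin{enumerate}
\item For all $f\in\cH^s(\bar D)$ and $g\in\cH^s(\partial D)$, we have $u\in\cH^s_{loc}(D)$.
\item For $g=0$ and every $f\in\cH^s(\bar D)$, we have $u\in\cH^s_{loc}(D)$.
\item The function
\[
I_s(x)=\sup_{|\xi|\le1}E\int_0^\tau e^{-\phi_t}\dist\big(\xi_t,\g(x_t)\big)^sdt
\]
is bounded in $D$.
\item $s<s^*$.
\end{enumerate}
\end{theorem}

In the third theorem, Assumptions \ref{barrier} and \ref{integr} are not imposed. A change of the defining function multiplies $(A,\beta)$ by a positive number, so condition \eqref{alg} does not depend on the choice of $\psi$.

\begin{theorem}\label{t3}
Let $c>0$ on $\bar D$. If \eqref{dp} has a solution in $C^\infty(\bar D)$ for $g=0$ and every $f\in C^\infty(\bar D)$, then at every $z\in\Sigma$
\begin{equation}\label{alg}
A=A^*,\qquad A\le0,\qquad\beta\le0,\qquad(A,\beta)\ne(0,0).
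\end{equation}
Conversely, if \eqref{alg} holds on $\Sigma$ and $\g(x)=\Rd$ for all $x\in D$, then \eqref{dp} has a unique solution in $C^\infty(\bar D)$ for all smooth $f$ and $g$.
\end{theorem}

\begin{remark}
The conclusion of \cite[Theorem 3.1(2)]{Zh} contains statement (1) of Theorem \ref{t2} with $s=2$. Since the admissible orders form an open set, it improves by itself in our setting. Namely, for small $\alpha>0$, data in $C^{2,\alpha}$ give a classical solution in $C^{2,\alpha}_{loc}(D)$. The interior inequality of \cite{Zh} is not necessary. For $X_1=\partial_1$ and $X_0=(x^1+\kappa x^2)\partial_2$ it fails at the origin when $2\kappa>c(0)$, although $I_s\equiv0$.
\end{remark}

\begin{remark}
We give three examples.

Let $D=(-2,2)$, $\sigma(x)=x$, $b(x)=b_0x$, and let $c>0$ be constant, as in \cite[Remark 3.2]{Zh}. A barrier exists by the construction in the proof of Theorem \ref{t3}. The function $I_s$ vanishes except at $x=0$, where $\xi_t=\xi e^{w_t+(b_0-1/2)t}$. So $s^*$ is the positive root of $\frac12s^2+(b_0-\frac12)s=c$.

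For the Heisenberg fields $X_1=\partial_1-\frac12x^2\partial_3$ and $X_2=\partial_2+\frac12x^1\partial_3$, we have $A_{12}-A_{21}=\psi_{x^3}\ne0$ at each characteristic point. Hence, for $c>0$, solvability in $C^\infty(\bar D)$ holds if and only if $\Sigma=\emptyset$.

For $X_0=0$, $X_1=\partial_1$, $X_2=(x^1)^j\partial_2$ and $c>0$ in the unit disc, $\Sigma$ consists of the points $(0,\pm1)$. Solvability in $C^\infty(\bar D)$ fails for $j=1$ and holds for every $j\ge2$.
\end{remark}

\begin{remark}
Theorem \ref{t1} covers boundary data $g\in\cH^{s+2}(\bar D)$, because $u-g=R(f+Lg-cg)$. We do not determine the minimal smoothness of $g$ when $\Sigma\ne\emptyset$. For arbitrary smooth fields, the proof shows that statement (1) of Theorem \ref{t1} holds whenever the transversal exponent of the system \eqref{lift} below is negative. We do not claim the converse without Assumption \ref{integr}.
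\end{remark}

We first reduce the problem to Theorem \ref{closed}, following the idea of \cite{Kr89}. Until the proof of Theorem \ref{t3}, Assumption \ref{barrier} is in force. The fields
\begin{equation}\label{lift}
\begin{gathered}
\hat X_{k\nu}=y^\nu X_k+\tfrac12(X_k\psi)\partial_{y^\nu},\qquad
\hat Y_{\mu\nu}=y^\mu\partial_{y^\nu}-y^\nu\partial_{y^\mu}\quad(\mu<\nu),\\
\hat X_0=\psi X_0+\tfrac12(X_0\psi)y^\nu\partial_{y^\nu}
\end{gathered}
\end{equation}
are tangent to $\hat M$. Put
\[
\hat L=\tfrac12\sum\hat X_{k\nu}^2+\tfrac12\sum\hat Y_{\mu\nu}^2+\hat X_0,\qquad\hat c=c\psi-L\psi\ge1.
\]
We mark with a hat the objects of Section 2 for this system. The operator $\hat L$ commutes with the action of $SO(4)$ on $y$. The fields $\hat Y_{\mu\nu}$ do not act on invariant functions. They are included so that $SO(4)$ maps each orbit onto itself. For $v=v(x)$ we have $\sum_\nu\hat X_{k\nu}^2v=\psi X_k^2v+2(X_k\psi)(X_kv)$ for each $k$, and hence
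\begin{equation}\label{conj}
(\hat L-\hat c)v=(L-c)(\psi v).
\end{equation}

The proofs require four lemmas. Lemmas \ref{l1} and \ref{l2} describe the lifted problem. Lemma \ref{l3} expresses its transversal moments in terms of the original diffusion. Lemma \ref{l4} deals with the boundary data in Theorem \ref{t2}.

\begin{lemma}\label{l1}
For $f\in C(\bar D)$ we have $Rf=\psi\hat Rf$. Moreover, the map $x\mapsto e^{-\phi_t}I_{t<\tau}$ is continuous from $D$ to $L_1(dt\times P)$.
\end{lemma}

\begin{proof}
By It\^o's formula $R1\le\psi$, and consequently $Ee^{-\phi_t}I_{t<\tau}\to0$ as $t\to\infty$. So for bounded $f$ every solution of \eqref{dp} in $C^2(D)\cap C(\bar D)$ is given by \eqref{prob}.

Let $\hat R_\mu$ be defined with $\hat c+\mu$ in place of $\hat c$. For large $\mu$, Theorem \ref{closed}(1) applies to it with $s=3$. Thus, for smooth $h=h(x)$, the invariant function $\hat R_\mu h$ is a classical solution of $(\hat L-\hat c-\mu)v=-h$. By \eqref{conj},
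\[
\psi\hat R_\mu h=R(h-\mu\hat R_\mu h).
\]
This extends to continuous $h$. For $h=f+\mu\hat Rf$ the resolvent identity gives $\hat R_\mu h=\hat Rf$, and we obtain $\psi\hat Rf=Rf$.

For almost all $\omega$ and all $t$, the quantity $e^{-\phi_t}I_{t<\tau}$ is lower semicontinuous in $x$. Its integral $R1=\psi\hat R1$ is continuous. The second assertion follows from Scheff\'e's argument.
\end{proof}

\begin{lemma}\label{l2}
Let $\hat x=(x,y)\in\hat M$.
\begin{enumerate}
\item If $y\ne0$, then $\hat\g(\hat x)\supset\pr_*^{-1}\g(x)$. Under Assumption \ref{integr}, both spaces equal $T_{\hat x}\hat\cO(\hat x)$.
\item If $x\in\Sigma$, then $\hat\cO(\hat x)=\{\hat x\}$, and $\|\hat J_t\|$ has the same law as $\|\Phi_t\|$. If $x\notin\Sigma$, then $y_t\ne0$ for almost all $(t,\omega)$.
\item $\hat\Lambda(s)<0$ if and only if $\hat G_s$ is bounded on $\{y\ne0\}$ and $\Lambda_z(s)<0$ for all $z\in\Sigma$.
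\end{enumerate}
In particular, under Assumption \ref{integr} the lifted system satisfies \eqref{nag}.
\end{lemma}

\begin{proof}
(1) Where $y\ne0$, the fields $\hat Y_{\mu\nu}$ span the kernel of $\pr_*$. The fields $\psi^{-1}y^\nu\hat X_{k\nu}$ and $\psi^{-1}\hat X_0$ project onto $X_k$ and $X_0$, and their brackets take values in $\hat\g$. This proves the inclusion. The integral curves of the fields \eqref{lift} project into integral curves of the original fields. So $\pr$ maps $\hat\cO(\hat x)$ smoothly into $\cO(x)$, and $T_{\hat x}\hat\cO\subset\pr_*^{-1}T_x\cO$. Under Assumption \ref{integr} the last space is $\pr_*^{-1}\g(x)$.

(2) If $x\in\Sigma$, all the fields \eqref{lift} vanish at $(x,0)$. Their linearization on $T_{\hat x}\hat M=T_x\partial D\times\R^4$ is \eqref{lin}, together with a random rotation $O_t$ of $\eta_t$ driven by independent Wiener processes. The pair $(\zeta_t,O_t^{-1}\eta_t)$ solves \eqref{lin} with $\int O_t^{-1}dw_t^k$ in place of $w^k=(w^{k1},\dots,w^{k4})$. By L\'evy's theorem these are again independent Wiener processes, which gives the equality of laws.

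If $x\notin\Sigma$, the path avoids $\Sigma\times\{0\}$ by Lemma \ref{orbit}. Hence $d\langle y^1\rangle_t/dt>0$ whenever $y_t=0$. By the occupation time formula, $\int I_{y^1_t=0}\,d\langle y^1\rangle_t=0$, and the claim follows.

(3) We use Lemma \ref{basic}(2). Let $x\in\partial D\setminus\Sigma$. By (2) there is $t\le1$ such that $y_t\ne0$ almost surely. Lemma \ref{basic}(3) then gives $\hat G_s(x,0)\le N+N\sup_{y\ne0}\hat G_s$. For $z\in\Sigma$ we have
\[
\hat\cE_t(s,(z,0))=e^{tL\psi(z)}E\|\Phi_t\|^s.
\]
This is submultiplicative in $t$ and continuous in $z$. So $\hat G_s(z,0)$ is finite if and only if $\Lambda_z(s)<0$, and in that case $\hat G_s$ is bounded on a neighborhood of $z$ in $\Sigma$. It remains to note that $\Sigma$ is compact.
\end{proof}

\begin{lemma}\label{l3}
Under Assumption \ref{integr}, for $(x,y)\in\hat M$ with $y\ne0$,
\[
N^{-1}\psi(x)\hat G_s(x,y)\le\sup_{|\xi|_x\le1}E\int_0^\tau e^{-\phi_t}\|\xi_t\|^s_{x_t}dt\le\psi(x)\hat G_s(x,y),
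\]
where $N=N(d,s)$.
\end{lemma}

\begin{proof}
Define $\iota(x')=(x',\sqrt{\psi(x')}\,y/|y|)$ for $x'\in D$, and let $\hat\cO=\hat\cO(x,y)$. The vector $\iota_*\xi$ is orthogonal to the kernel of $\pr_*$ and has length $|\xi|_{x'}$. By Lemma \ref{l2}(1), if $\iota(x')\in\hat\cO$, then
\[
\dist(\iota_*\xi,T_{\iota(x')}\hat\cO)=\|\xi\|_{x'}.
\]
The identity $R=\psi\hat R$ extends to bounded Borel functions. Applied to the indicator of the complement of $\hat\cO$, it shows that $\iota(x_t)\in\hat\cO$ for almost all $(t,\omega)$ with $t<\tau$.

Take invariant functions $h_\ve$ as in \eqref{test} for the orbit $\hat\cO$, and let $\ve\downarrow0$ in
\[
Rh_\ve(x+\ve\xi)=\psi(x+\ve\xi)\,\hat Rh_\ve(\iota(x+\ve\xi)).
\]
We use \eqref{blow} on both sides, and on the left also the continuity in Lemma \ref{l1}. Then we let $K$ exhaust $\hat\cO$, and finally let $F(r)$ increase to $r^s$. We get
\[
E\int_0^\tau e^{-\phi_t}\|\xi_t\|^s_{x_t}dt=\psi(x)E\int_0^\infty e^{-\hat\phi_t}\dist(\hat J_t\iota_*\xi,T_{\hat x_t}\hat\cO)^sdt.
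\]
By \eqref{nag} and Lemma \ref{orbit}, $T_{\hat x_t}\hat\cO=\hat J_t\hat V_t$ almost everywhere, and this space contains the image of the kernel of $\pr_*$. The upper bound follows at once. The lower bound follows by summing over an orthonormal basis.
\end{proof}

\begin{lemma}\label{l4}
Let $\Sigma=\emptyset$ and $g\in\cH^s(\partial D)$. There are $u_1\in\cH^s_{loc}(D)$ and $f_1\in\cH^s(\bar D)$ such that the function \eqref{prob} with $f=0$ equals $u_1+Rf_1$.
\end{lemma}

\begin{proof}
Near $\partial D$ we have $\kappa^2:=\sum_k(X_k\psi)^2>0$. The field $\kappa^{-2}(X_k\psi)X_k$ has derivative $1$ on $\psi$. Its flow gives coordinates $(r,\theta)$, with $r=\psi$ and $\theta\in\partial D$, in which this field is $\partial_r$. Write $X_k=(X_k\psi)\partial_r+Y_k$. Then $(X_k\psi)Y_k=0$, so $L$ contains no mixed second derivatives. Let $b_1$ be the coefficient of $\partial_r$ in $\kappa^{-2}L$, and let $h=\exp(-\int_0^rb_1)$. Then
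\[
(L-c)(hv)=\kappa^2h\big(\tfrac12v_{rr}+\mathcal A_rv\big),\qquad \mathcal A_r=\tfrac12\sum Z_k^2+Z_0+c_1,
\]
where the fields $Z_k$ and the function $c_1$ on $\partial D$ depend smoothly on $r$. For a small $\delta>0$ substitute $r=\delta\rho/(1+\rho)$, $0\le\rho<\infty$. A direct computation gives
\begin{equation}\label{mob}
(L-c)\frac{hv}{1+\rho}=\frac{\kappa^2h(1+\rho)^3}{\delta^2}\,\mathcal Bv,\qquad
\mathcal B=\tfrac12\partial_\rho^2+\frac{\delta^2}{(1+\rho)^4}\mathcal A_r.
\end{equation}

Fix a smooth $\mathcal V(\rho)\ge0$ which vanishes near $0$ and equals $1$ for $\rho\ge1$. Let $(\rho_t,\theta_t)$ be the diffusion corresponding to $\mathcal B$. Here $\rho_t$ is a Wiener process, and $\theta_t$ is driven by independent ones. Let $\gamma$ be the first zero of $\rho_t$, and put
\[
v(\rho,\theta)=E\,g(\theta_\gamma)\exp\int_0^\gamma\Big(\frac{\delta^2c_1}{(1+\rho_t)^4}-\mathcal V(\rho_t)\Big)dt.
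\]
By Brownian scaling, $v(\lambda\rho,\theta)$ for $\frac12\le\lambda\le2$ is given by the same formula, with the same $\rho_t$ and $\gamma$, after the following changes. All coefficients are evaluated at $\lambda\rho_t$, the diffusion fields are multiplied by $\lambda$, and the drift and the integrand are multiplied by $\lambda^2$.

The coefficients stay bounded under repeated application of $\rho\partial_\rho$. Hence their derivatives in $(\lambda,\theta)$ are bounded uniformly in $\rho_t$. These bounds are $O(\delta)$ for the diffusion fields, and $O(\delta^2)$ for the drift and the term with $c_1$. Condition on the path $\rho_\cdot$, and use the moment bounds for flows on a time interval of length $\delta^2\gamma$ together with Lemma \ref{comp}. We find that the $\cH^s$ norm of $(\lambda,\theta)\mapsto v(\lambda\rho,\theta)$ is at most
\[
N|g|_s\,E(1+\gamma)^{n+1}\exp\Big(N\delta^2\gamma-\frac14\int_0^\gamma I_{\rho_t\ge2}\,dt\Big),
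\]
with $N$ independent of $\delta$ and $\rho$. The function $H(\rho)=1/\cosh(\rho/4)$ satisfies $\frac12H''+(\frac1{64}-\frac14I_{\rho\ge2})H\le0$. Therefore
\[
E\exp\Big(\frac\gamma{64}-\frac14\int_0^\gamma I_{\rho_t\ge2}\,dt\Big)\le H(\rho),
\]
and for small $\delta$ the above norm is at most $N|g|_se^{-\rho/4}$. We take $\delta$ so small that this also holds with $s=3$. In the same way $|v|\le Ne^{-\rho/4}\sup|g|$. As $\rho\to0$ we have $\gamma\to0$ in probability, and the exponential weights are bounded in $L_2$ for small $\delta$. So $v$ is continuous up to $\rho=0$, where it equals $g$.

Define
\[
u_1=\frac{hv}{1+\rho},\qquad f_1=\frac{\kappa^2h(1+\rho)^3}{\delta^2}\,\mathcal Vv
\]
for $\psi<\delta$, and extend both by zero. The exponential decay in $\rho$ absorbs the powers of $\rho$ produced by the change of variables. Thus $u_1\in\cH^s_{loc}(D)$. Since $f_1$ vanishes near $\partial D$, we also have $f_1\in\cH^s(\bar D)$. If $g$ is smooth, then $v$ is twice continuously differentiable and $\mathcal Bv=\mathcal Vv$. By \eqref{mob}, $(L-c)u_1=f_1$ in $D$, and $u_1=g$ on $\partial D$. It\^o's formula gives the required identity for smooth $g$, and uniform approximation gives it in general.
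\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $s^*$ be the number given by Lemma \ref{basic} for the lifted system. By Lemma \ref{l1}, statement (1) says that $\hat R$ maps the $SO(4)$-invariant functions of $\cH^s(\hat M)$ into $\cH^s(\hat M)$. By Lemma \ref{l2}, both parts of Theorem \ref{closed} apply, with $\mathbb G=SO(4)$. So (1) is equivalent to (3). By Lemma \ref{l3}, inequality \eqref{crit} means that $\hat G_s$ is bounded on $\{y\ne0\}$. Hence (2) is equivalent to (3) by Lemma \ref{l2}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Near $\partial D$, the space $\g(x)$ contains a bounded vector along which $\psi$ has derivative $1$. Hence $\|\xi\|_x$ is comparable to $\dist(\xi,\g(x))$, uniformly in $D$. By Lemma \ref{orbit}, the integral in Lemma \ref{l3} depends only on the class of $\xi$ modulo $\g(x)$. It follows that, for each $p>0$, the function $I_p(x)$ is comparable to $\psi(x)\hat G_p(x,y)$. In particular, (4) implies (3).

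Next we claim that
\begin{equation}\label{loc}
\text{if $I_p$ is locally bounded in $D$, then }p<s^*.
\end{equation}
There is $\kappa_0>0$ such that $\hat L\psi=\psi L\psi+\sum_k(X_k\psi)^2\ge\kappa_0$ on $\{\psi\le\delta\}$ for all small $\delta$. Let $\gamma$ be the first time at which the lifted process enters $\{\psi\ge\delta\}$. Then $E\gamma\le\delta/\kappa_0$ for all initial points, so $Ee^{\kappa_0\gamma/(2\delta)}\le2$ by Khasminskii's lemma. For each unit vector $\hat\xi$, the process $e^{-Nt}|\hat J_t\hat\xi|^{2p}$ is a supermartingale, with $N$ independent of $\delta$. By the Cauchy--Schwarz inequality, $E\|\hat J_\gamma\|^p$ and $E\int_0^\gamma\|\hat J_t\|^pdt$ are therefore bounded if $\delta$ is small. Lemma \ref{basic}(3) now shows that $\hat G_p$ is bounded on $\hat M$ as soon as it is bounded on $\{\psi\ge\delta\}$. This proves \eqref{loc}, and with it that (3) implies (4).

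By Theorem \ref{t1} and Lemma \ref{l4}, (4) implies (1), and (1) obviously implies (2).

Finally, assume (2). By the closed graph theorem, $R$ is bounded from $\cH^s(\bar D)$ to $\cH^s(\bar U)$ for every ball $U$ with $\bar U\subset D$. Let $q$ and $p$ be as in \eqref{step}. We repeat the proof of Theorem \ref{closed}(2) in $\Rd$, for $x$ in the concentric ball of half the radius. We take $K\subset\cO(x)\cap D$, choose $\chi$ with support in $D$, and stop the time integrals at $\tau$. The convergence $\Gamma_\ve\to\Gamma$ holds by \eqref{blow} and Lemma \ref{l1}. The estimate $\Gamma(r)=o(|r|^q)$ holds because $I_{q'}(x)<\infty$ for $q'<s^*$. The conclusion is that $I_p$ is bounded on the smaller ball. By \eqref{loc}, $p<s^*$. As before, finitely many steps give $s<s^*$.
\end{proof}

\begin{proof}[Proof of the necessity of \eqref{alg}]
\emph{Step 1: there is a barrier.} Let $u$ be the smooth solution for $f=1$ and $g=0$. At a nonpositive interior minimum we would have $Lu-cu\ge0$, so $u>0$ in $D$. If $u_x(z)=0$ at some $z\in\partial D$, then $u_{xx}(z)\ge0$ and $Lu(z)\ge0$, which is impossible. So we may take $\psi=u$, and Assumption \ref{barrier} holds. For $z\in\Sigma$ we get $\frac12\operatorname{tr}A+\beta=L\psi(z)=-1$. In particular, $(A,\beta)\ne(0,0)$.

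\emph{Step 2: $\Lambda_z(p)<0$ for all $z\in\Sigma$ and all even $p$.} This is true for $p=0$. Let $p\ge2$, and suppose that it is true for the even integers below $p$. Let $\varrho^2=|x-z|^2+\psi(x)$, so that $\varrho$ is the distance to $(z,0)$ in $\R^{d+4}$, and take $f=\varrho^p$. By hypothesis and Lemma \ref{l1}, $v=\hat Rf=u/\psi$ is smooth and nonnegative on $\hat M$.

Suppose that the first nonzero term $v_j$ of the Taylor series of $v$ at $(z,0)$ has degree $j<p$. Then $j$ is even, because $v\ge0$. Evaluate the identity $v=\hat P_tv+\int_0^t\hat P_rf\,dr$ at the point $(z,0)+\ve\hat\xi+o(\ve)$, divide by $\ve^j$ and let $\ve\downarrow0$. We obtain
\[
v_j(\hat\xi)=e^{tL\psi(z)}Ev_j(\hat J_t\hat\xi).
\]
The right side tends to $0$ as $t\to\infty$, since $\Lambda_z(j)<0$. This is a contradiction, so $v\le N\varrho^p$. Dividing $v=\hat Rf$ by $\ve^p$ at the same points and using Fatou's lemma, we get
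\[
\int_0^\infty e^{tL\psi(z)}E|\hat J_t\hat\xi|^pdt\le N|\hat\xi|^p.
\]
Hence $\Lambda_z(p)<0$.

\emph{Step 3: the remaining conditions.} Let $M_{k\nu}$ and $M_0$ be the matrices of the diffusion and drift terms in \eqref{lin}, and let $\mathbf e=(0,e_1)\in T_z\partial D\times\R^4$. Then
\[
M_0\mathbf e=\tfrac12\beta\,\mathbf e,\qquad M_{k1}M_{j1}\mathbf e=\tfrac12A_{jk}\mathbf e.
\]
Let $\mathcal S$ be the closure of the union of the supports of the laws of $\Phi_T$, $T>0$. By the support theorem \cite{SV}, $\mathcal S$ is a closed semigroup containing $e^{M_0}$ and the exponentials of all linear combinations of the $M_{k\nu}$. It therefore also contains $e^{\pm[M_{j1},M_{k1}]}$.

If $\beta>0$, then $M_0$ has a positive eigenvalue. If $A\ne A^*$, then some $[M_{j1},M_{k1}]$ has a nonzero real eigenvalue. If $(A\theta,\theta)>0$ for some $\theta\in\R^{d_1}$, then the square of $\theta^kM_{k1}$ has a positive eigenvalue, so this matrix has a nonzero real eigenvalue. In each of these cases $\mathcal S$ contains a matrix of spectral radius greater than $1$. By continuity, so does the support of some $\Phi_T$. Call this matrix $\Phi$.

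Choose $1<a<a'$, a $\Phi$-invariant splitting $\hat\xi=\hat\xi_1+\hat\xi_2$ with nontrivial first summand, and norms on the summands, such that $|\Phi\hat\xi_1|\ge a'|\hat\xi_1|$ and $|\Phi\hat\xi_2|\le a|\hat\xi_2|$. All matrices sufficiently close to $\Phi$ preserve the cone $|\hat\xi_2|\le|\hat\xi_1|$, and on it they multiply $|\hat\xi_1|$ by at least $a$. The matrix $\Phi_T$ is that close to $\Phi$ with some probability $p_0>0$. The multiplicative increments of $\Phi_t$ are independent and stationary, so $E\|\Phi_{jT}\|^p\ge N_p^{-1}(p_0a^p)^j$ for all $j$. Hence $\Lambda_z(p)>0$ for large $p$, contrary to Step 2.
\end{proof}

\begin{proof}[Proof of the sufficiency of \eqref{alg}]
\emph{Step 1: there is a barrier.} Let $\psi_0$ be any defining function. By \eqref{alg}, $L\psi_0=\frac12\operatorname{tr}A+\beta<0$ on $\Sigma$. By compactness there are $\kappa,\delta>0$ such that $L\psi_0<\frac\kappa2\sum_k(X_k\psi_0)^2$ on $\{0\le\psi_0\le\delta\}$. Let $\theta\ge0$ be smooth and nonincreasing, with $\theta(0)=1$ and $\theta=0$ on $[\delta,\infty)$. Put
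\[
\psi=\int_0^{\psi_0}e^{-\kappa r}\theta(r)dr.
\]
Then $L\psi\le0$ in $\bar D$, with strict inequality on $\partial D$, while $c\psi>0$ in $D$. So a multiple of $\psi$ satisfies Assumption \ref{barrier}.

\emph{Step 2: $\Lambda_z(s)<0$ for all $z\in\Sigma$ and all $s$.} Consider a solution of \eqref{lin} starting from a unit vector. Put $\ell=(\ell_k(\zeta_0))$ and $W_t^k=\int_0^t\eta_r^\nu\circ dw_r^{k\nu}$. Then $\zeta_t=\zeta_0+W^k_tX_k(z)$. Since $A$ is symmetric, $(\ell_k(\zeta_t))=\ell+AW_t$, and
\[
|\eta_t|^2=|\eta_0|^2+(\ell,W_t)+\tfrac12(AW_t,W_t)+\beta\int_0^t|\eta_r|^2dr\le N(1+|W_t|).
\]
In It\^o's form, $dW^k_t=\eta_t^\nu dw_t^{k\nu}+(\ell+AW_t)^kdt$. Therefore $Y_t=1+|W_t|^2$ has drift at most $NY_t^{1/2}$, and $d\langle Y\rangle_t\le NY_t^{3/2}dt$. For $p\ge1$ this gives
\[
\frac d{dt}EY_t^p\le NEY_t^{p-1/2}\le N(EY_t^p)^{1-1/(2p)}.
\]
So all moments of $\|\Phi_t\|$ grow at most polynomially, and $\Lambda_z(s)\le L\psi(z)<0$.

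\emph{Step 3.} By Lemma \ref{l2}(1), $\hat\g$ is the whole tangent space wherever $y\ne0$. By Lemma \ref{l2}(2), $\hat G_s=0$ on $\{y\ne0\}$. Then Lemma \ref{l2}(3) and Step 2 give $\hat\Lambda(s)<0$ for all $s$. By Theorem \ref{closed}(1), $\hat R$ preserves $\bigcap_s\cH^s_\psi=C^\infty(\bar D)$. Extend $g$ smoothly to $\bar D$. By \eqref{conj}, the function
\[
u=g+\psi\hat R(f+Lg-cg)
\]
is a solution of \eqref{dp} in $C^\infty(\bar D)$. It is unique by the maximum principle, since $c>0$.
\end{proof}

\end{document}
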